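# Elementary proofs of the Frankl–Kupavskii junta and rainbow matching theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frankl and Kupavskii proved a general junta approximation theorem. They used it to prove the rainbow Erdős Matching Conjecture for $s$ families of $k$-subsets of $[n]$ when $n\ge 12sk\log(e^2s)$. We give short, self-contained proofs of both theorems in stronger forms. The junta theorem follows from one symmetry argument that covers all of its cases. The matching theorem needs no juntas: after shifting, one counting lemma lets us write the matching down explicitly. This works for all $s$ and $k$ when $n\ge(3s+1)k$.

## 1. Introduction

The paper [FK] has two main results, a junta theorem and its application to rainbow matchings. We prove both, independently of each other and without using any outside result.

For real $j$, let $[j]$ be the set of positive integers not exceeding $j$. Intervals $[a,b]$ consist of integers, $\log$ is the natural logarithm, and $\binom ab=0$ for $b<0$. Throughout, $s\ge2$.

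### 1.1. Juntas

For each $i\in[s]$, let $(\Omega_i,\mu_i)$ be one of the following probability spaces.

- **Uniform:** $\Omega_i=\binom{[n]}{k_i}$ with $1\le k_i\le n$, the measure $\mu_i$ is uniform, and $p_i=k_i/n$.
- **Biased:** $\Omega_i=2^{[n]}$, and each point is included independently with probability $p_i\in(0,1)$.

A subfamily of $\Omega_i$ is a *junta with centre $[j]$* if membership of $F$ depends only on $F\cap[j]$.

**Theorem 1.** *Let $\alpha_1,\dots,\alpha_s,r>0$ and $q\ge0$, and let $S$ be a set of positive integers. Let $\mathcal F_i\subseteq\Omega_i$ be families such that every choice of $F_1\in\mathcal F_1,\dots,F_s\in\mathcal F_s$ satisfies*

$$\sum_{i=1}^s\alpha_i\,|F_i\cap[\ell]|\ge \ell+q \tag{1}$$

*for some $\ell\in S$. Let $\theta_1,\dots,\theta_s>0$ satisfy $\sum_i\alpha_i\theta_i\le1$, and let $j$ be real. Suppose that for each $i$ one of the following holds:*

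**(A)** *for some $\varepsilon\in(0,1)$,* $\quad p_i\le(1-\varepsilon)\theta_i\quad$ *and* $\quad j\ge\dfrac{4r}{\varepsilon^2\theta_i}\log\dfrac1{(1-\varepsilon)\theta_i}$;

**(B)** *for some $C>1$,* $\quad p_i\le\dfrac{\theta_i}{Ce}\quad$ *and* $\quad j\ge\dfrac r{\theta_i}\log_C\dfrac{Ce}{\theta_i}$.

*Then there are juntas $\mathcal J_i\subseteq\Omega_i$ with centre $[j]$ such that $\mu_i(\mathcal F_i\setminus\mathcal J_i)\le p_i^r$ for all $i$, and every choice of $F_1\in\mathcal J_1,\dots,F_s\in\mathcal J_s$ satisfies (1) for some $\ell\in S\cap[j]$.*

This contains all three cases of [FK, Theorem 10] and of its biased version [FK, Theorem 11]:

| Case in [FK] | Choice of $\theta_i$ | Condition |
|---|---|---|
| (i) | $p_i/\sum_h\alpha_hp_h$ | (A) |
| (ii) | $1/(\alpha_is)$ | (A) |
| (iii) | $1/(\alpha_is)$ | (B) |

In case (iii) the bound on $j$ is the same as theirs. In cases (i) and (ii), they require $\varepsilon\le1/3$ and use the larger value

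$$j=\max_i\max\left\{\frac4{\varepsilon^2\theta_i}\Big(r\log\frac1{(1-\varepsilon)\theta_i}+\log\frac8{\varepsilon^2}\Big),\ \frac r{\varepsilon\theta_i}\right\}.$$

*Remark.* In the biased case (i), [FK] prints the hypothesis $n\ge(1-\varepsilon)^{-1}\sigma$, where $\sigma=\sum_h\alpha_hp_h$. This is a misprint for $\sigma\le1-\varepsilon$, the analogue of the uniform hypothesis. The literal statement fails for $s=r=2$, $\alpha_i=1$, $p_i=1/2$, $q=0$, $S=\{n\}$ and $\mathcal F_i=\{F:|F|\ge n/2\}$, since one junta must be empty when $n>j$.

### 1.2. Rainbow matchings

A *rainbow matching* for $\mathcal F_1,\dots,\mathcal F_s$ is a choice of pairwise disjoint sets $F_i\in\mathcal F_i$.

**Theorem 2.** *Let $k_1,\dots,k_s$ be positive integers and let $n\ge(3s+1)\max_ik_i$. If the families $\mathcal F_i\subseteq\binom{[n]}{k_i}$ satisfy*

$$|\mathcal F_i|>\binom n{k_i}-\binom{n-s+1}{k_i}\qquad\text{for all }i\in[s],$$

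*then they have a rainbow matching.*

The size bound is sharp, as the families of all $k_i$-sets meeting $[s-1]$ show. For $k_1=\dots=k_s=k$, the problem was posed by Aharoni and Howard and by Huang, Loh and Sudakov (see [HLS]). For general $k$, the conclusion was known in the following ranges.

| Authors | Range | Main tools |
|---|---|---|
| Huang, Loh, Sudakov [HLS] | $n>3sk^2$ | shifting, induction |
| Keller, Lifshitz [KL] | $n>f(s)k$, with $f$ growing rapidly | junta method |
| Frankl, Kupavskii [FK] | $n\ge12sk\log(e^2s)$, also for unequal $k_i$ | junta theorem, a lemma of [HLS], Kruskal–Katona |
| Keevash, Lifshitz, Long, Minzer [KLLM] | $n>Csk$, with $C$ large and unspecified | global hypercontractivity |
| Kupavskii [K] | $n>3esk$, for $s$ above about $10^7$ | concentration for random matchings, shadow inequalities |
| Lu, Wang, Yu [LWY] | $n>2sk$, for $s$ large in terms of $k$ | absorption |

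Kupavskii notes that [K] and [FK] together cover all $s$ and $k$ when $n$ exceeds about $200sk$. To my knowledge, this was the best explicit constant valid for all $s$ and $k$.

Theorem 2 contains every range in the table except that of [LWY]. We do not study the case of equality. When all the families coincide, better ranges are known; see [F13] and the recent preprint [CSW].

### 1.3. What is simpler, and what is borrowed

For Theorem 1 we keep the short construction of the juntas from [FK] and replace the error estimate, which is where the work lies. The original estimate sums hypergeometric probabilities and uses a comparison with the binomial distribution, a Chernoff bound, and a reduction to the smallest admissible $n$. Case (iii) has a separate computation. Lemma 3 below replaces all of this, for both measures at once.

That lemma combines two known ideas. One is to bound a tail through the probability that several prescribed points are all present [SSS, IK]. The other is to condition on the last crossing, as in Doob's maximal inequality for reverse martingales.

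The proof of Theorem 2 uses only shifting and Pascal's rule. It has no approximation step, concentration inequality or shadow theorem. The principle that a large shifted family must contain certain explicit sets comes from Frankl's random walk method [F87], and it is used for arithmetic progressions in [K]. The new ingredient is the pair of alternatives in Lemma 5, which supplies enough explicit sets to build the whole matching.

## 2. Proof of Theorem 1

**Lemma 3.** *Let $F$ be a uniform or biased random subset of $[n]$ with parameter $p$. Let $p<\theta\le1$ and $j>0$, and put $u=\lceil\theta j\rceil$. Let $E$ be the event that $|F\cap[\ell]|\ge\theta\ell$ for some integer $\ell>j$. Then, for every $m\in[u]$,*

$$\Pr(E)\prod_{h=0}^{m-1}\Big(1-\frac hu\Big)\le\Big(\frac p\theta\Big)^m .$$

*Proof.* We may assume that only values $\ell\le n$ are allowed in $E$. In the uniform case this is automatic, since $|F|<\theta n$. In the biased case every relevant $\ell$ is at most $n/\theta$, so we may first extend $F$ to a biased subset of $[\lceil n/\theta\rceil]$.

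On $E$, condition on the largest such $\ell$ and on the value $t=|F\cap[\ell]|$. Then $t\ge\theta\ell$, and so $t\ge u$. The conditioning event is invariant under permutations of $[\ell]$. Hence $F\cap[\ell]$ is a uniformly random $t$-subset of $[\ell]$, and it contains $[m]$ with probability

$$\prod_{h=0}^{m-1}\frac{t-h}{\ell-h}\ \ge\ \prod_{h=0}^{m-1}\frac t\ell\Big(1-\frac ht\Big)\ \ge\ \theta^m\prod_{h=0}^{m-1}\Big(1-\frac hu\Big).$$

The same lower bound therefore holds for $\Pr([m]\subseteq F\mid E)$. Since $\Pr([m]\subseteq F)\le p^m$ for both measures, the lemma follows. ∎

*Proof of Theorem 1.* Call $F\in\mathcal F_i$ *good* if $|F\cap[\ell]|<\theta_i\ell$ for all positive integers $\ell>j$. Let $\mathcal J_i$ consist of the sets in $\Omega_i$ that agree on $[j]$ with a good member of $\mathcal F_i$.

For good sets $F_1,\dots,F_s$ and $\ell>j$, the left side of (1) is less than $\ell$. So these sets satisfy (1) with some $\ell\in S\cap[j]$. This property depends only on their intersections with $[j]$, so it passes to the juntas.

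It remains to show that the members of $\mathcal F_i$ that are not good have measure at most $p_i^r$. Drop the index $i$. If $\theta>1$, every member is good. Otherwise $j>0$, and it suffices to show that $\Pr(E)\le p^r$ in Lemma 3. We shall choose $m\in[u]$ and numbers $p\le p_0\le\lambda<1$ such that

$$\Pr(E)\le(\lambda p/p_0)^m\qquad\text{and}\qquad\lambda^m\le p_0^{\,r}. \tag{2}$$

This is enough: $p_0^m\le\lambda^m\le p_0^r$ gives $m\ge r$, and then $\Pr(E)\le(p/p_0)^rp_0^r=p^r$.

**Under (A)**, take $p_0=(1-\varepsilon)\theta$, $\lambda=1-\varepsilon/2$ and $m=\lceil\varepsilon\theta j/2\rceil$. Each factor $1-h/u$ in Lemma 3 is at least $\lambda$, and $\lambda^2\theta\ge p_0$. Thus

$$\Pr(E)\le\Big(\frac p{\lambda\theta}\Big)^m\le\Big(\frac{\lambda p}{p_0}\Big)^m,\qquad \lambda^m\le e^{-\varepsilon^2\theta j/4}\le p_0^r .$$

**Under (B)**, take $p_0=\theta/(Ce)$, $\lambda=1/C$ and $m=u$. The product in Lemma 3 is $m!/m^m\ge e^{-m}$. Thus

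$$\Pr(E)\le\Big(\frac{ep}\theta\Big)^m=\Big(\frac{\lambda p}{p_0}\Big)^m,\qquad\lambda^m\le C^{-\theta j}\le p_0^r .$$

In both cases (2) holds. ∎

## 3. Proof of Theorem 2

We write sets of positive integers as increasing sequences. A $k$-set $(f_1,\dots,f_k)$ *dominates* an increasing sequence $(x_1,x_2,\dots)$ if $f_i\ge x_i$ for all $i\le k$. A family of $k$-sets is *shifted* if every $k$-set dominated by a member is itself a member.

A family of $k$-sets *contains* an infinite increasing sequence $X$ if the first $k$ terms of $X$ form a member. Thus a shifted family contains $X$ as soon as one of its members dominates $X$. We write $a+X$ for the sequence obtained by adding $a$ to every term.

### 3.1. Shifting

We recall the standard reduction to shifted families [F87, HLS]. For $u<v$, the *shift* of a family replaces each member $F$ with $v\in F$ and $u\notin F$ by $F-v+u$, unless that set is already a member. This preserves the size of the family.

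Apply the same shift to all the $\mathcal F_i$, and suppose that the resulting families have a rainbow matching $G_1,\dots,G_s$. We claim that the original families have one too. This is clear unless some $G_i\notin\mathcal F_i$. In that case $u\in G_i$, $v\notin G_i$ and $G_i-u+v\in\mathcal F_i$. Every other $G_h$ avoids $u$, so it is an unmoved member of $\mathcal F_h$. If it contains $v$, then $G_h-v+u\in\mathcal F_h$. Interchanging $u$ and $v$ throughout the matching proves the claim.

A shift that changes a family decreases the sum of all elements of its members. So after finitely many shifts, all families are closed under lowering an element, and hence are shifted. It therefore suffices to prove Theorem 2 for shifted families.

### 3.2. A counting lemma

For an integer $t\ge0$ and a real $m\ge1$, put

$$X(t,m)=\big(1,2,\dots,t,\ \lfloor t+m\rfloor,\ \lfloor t+2m\rfloor,\ \dots\big).$$

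**Lemma 4.** *Let $c=\max\{1,m-1\}$. For all integers $N,k\ge0$, at most $c^{\,t+1}\binom N{k-t-1}$ of the $k$-subsets of $[N]$ fail to dominate $X(t,m)$.*

For $t=0$ and integer $m\ge2$ this is the classical ballot bound, and for $m=2$ it is the reflection principle bound. A similar induction is used for shadows in [K].

*Proof.* Let $b(N,k)$ be the number of these subsets, and let $x_k$ be the $k$-th term of $X(t,m)$. We use induction on $N$. If $k\le t$ or $k>N$, then $b(N,k)=0$. So assume that $t<k\le N$.

If $N<x_k$, then $N-k+1\le x_k-k\le c(k-t)$. Hence

$$b(N,k)\le\binom Nk=\binom N{k-t-1}\prod_{h=0}^t\frac{N-k+1+h}{k-t+h}\le c^{\,t+1}\binom N{k-t-1}.$$

If $N\ge x_k$, then a $k$-set with last element $N$ dominates $X(t,m)$ exactly when its first $k-1$ elements do. So $b(N,k)=b(N-1,k)+b(N-1,k-1)$, and Pascal's rule completes the induction. ∎

### 3.3. Two alternatives for a large family

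For integers $t\ge1$ and $d\in[s]$, write $z=s+t-1$ and define

$$\begin{aligned}
A(t,d)&=\big(s,s+1,\dots,z,\ \ \lfloor z+\tfrac{3d}2\rfloor,\ \lfloor z+2\cdot\tfrac{3d}2\rfloor,\ \dots\big)=(s-1)+X\big(t,\tfrac{3d}2\big),\\[2pt]
B(t,d)&=\big(s-d,\ \ z-1+3(s-d),\ \ z-1+2\cdot3(s-d),\ \dots\big)\qquad(d<s).
\end{aligned}$$

The steps are chosen so that $d$ sequences like $A(t,d)$ use two thirds of the integers, and $s-d$ sequences like $B(t,d)$ use the remaining third.

**Lemma 5.** *Let $k\ge1$ and $n\ge(3s+1)k$. Let $\mathcal F\subseteq\binom{[n]}k$ be shifted, with $|\mathcal F|>\binom nk-\binom{n-s+1}k$. Then:*

(a) *$\mathcal F$ contains $A(t,d)$ whenever $t\ge k$;*

(b) *for $1\le d<s$, $\mathcal F$ contains $A(1,d+1)$ or $B(1,d)$;*

(c) *for $t\ge2$, $\mathcal F$ contains $A(t-1,1)$ or $B(t,1)$.*

*Proof.* Let $N=n-s+1$ be the size of $[s,n]$, and let $w$ be the number of members of $\mathcal F$ inside $[s,n]$. The size hypothesis says exactly that

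$$w>\text{the number of $k$-subsets of $[n]$ that meet $[s-1]$ and are not in }\mathcal F. \tag{3}$$

In particular $w>0$, so $\{s,\dots,s+k-1\}\in\mathcal F$. This proves (a).

Put $t=1$ in (b) and $d=1$ in (c). By (a), we may assume that $k\ge2$ and $t\le k$. Suppose that $\mathcal F$ does not contain $B(t,d)$, and let $L=N-t+1$ be the size of $[z,n]$.

Consider the sets $\{a\}\cup G$, where $a\in[s-d,s-1]$ and $G$ is a $(k-1)$-subset of $[z,n]$ dominating $(z-1)+X(0,3(s-d))$. Each of them meets $[s-1]$. Each also dominates $B(t,d)$, and so is not in $\mathcal F$. By (3) and Lemma 4,

$$w>d\left[\binom L{k-1}-(3s-3d-1)\binom L{k-2}\right]=d\,(R-3s+3d+1)\binom L{k-2}, \tag{4}$$

where, since $n-s\ge(3s+1)(k-1)$,

$$R=\frac{L-k+2}{k-1}=\frac{n-s-t-k+4}{k-1}\ \ge\ 3s-\frac{t-1}{k-1}.$$

(b) Here $t=1$, $L=N$ and $R\ge3s$. So (4) gives

$$w>d(3d+1)\binom N{k-2}\ge\Big(\frac{3d+1}2\Big)^2\binom N{k-2}.$$

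By Lemma 4, the right side bounds the number of $k$-subsets of $[s,n]$ that fail to dominate $A(1,d+1)$. So some member of $\mathcal F$ dominates $A(1,d+1)$.

(c) Here $d=1$ and $R\ge3s-1$, so (4) gives $w>3\binom L{k-2}$. Since $R\ge2$, for $0\le b\le k-2$ and $a\ge L$ we have

$$\binom{a+1}b\le2\binom ab\qquad\text{and}\qquad2\binom Lb\le\binom L{b+1}.$$

Using the first inequality $t-1$ times and the second $t-2$ times, we get

$$\binom N{k-t}\le2^{t-1}\binom L{k-t}\le2\binom L{k-2}<w.$$

By Lemma 4, at most $\binom N{k-t}$ of the $k$-subsets of $[s,n]$ fail to dominate $A(t-1,1)$. So some member of $\mathcal F$ dominates $A(t-1,1)$. ∎

### 3.4. The matching

Let $\mathcal F_1,\dots,\mathcal F_s$ be shifted and satisfy the hypotheses of Theorem 2. Lemma 5 applies to each of them, with $k=k_i$.

**Step 1: choosing $t$ and $d$.** We find $t\ge1$ and $d\in[s]$, with $t=1$ or $d=1$, such that after renumbering the families,

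$$\mathcal F_1,\dots,\mathcal F_d\text{ contain }A(t,d),\qquad\mathcal F_{d+1},\dots,\mathcal F_s\text{ contain }B(t,d). \tag{5}$$

Let $t\ge1$ be least such that some family contains $A(t,1)$. It exists by Lemma 5(a).

If $t\ge2$, then no family contains $A(t-1,1)$. By Lemma 5(c), every family contains $B(t,1)$. So (5) holds with $d=1$.

If $t=1$, let $d\in[s]$ be largest such that at least $d$ families contain $A(1,d)$. If $d=s$, then (5) holds. Otherwise at most $d$ families contain $A(1,d+1)$, and by shiftedness each of these contains $A(1,d)$. Choose $d$ families containing $A(1,d)$, including all those that contain $A(1,d+1)$. The remaining families contain $B(1,d)$ by Lemma 5(b). So (5) holds again.

**Step 2: dealing out the integers.** Recall that $z=s+t-1$. We build pairwise disjoint increasing sequences $P_1,\dots,P_s$ as follows.

1. Give $s+1-i$ to $P_i$ for each $i\in[s]$. If $t\ge2$, so that $d=1$, also give $s+1,\dots,z$ to $P_1$.
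2. Deal the numbers $z+1,z+3,z+4,z+6,\dots$ cyclically to $P_1,\dots,P_d$. The $h$-th number in this list is $z+\lfloor3h/2\rfloor$.
3. If $d<s$, deal the remaining numbers $z+2,z+5,z+8,\dots$ cyclically to $P_{d+1},\dots,P_s$. The $h$-th number in this list is $z-1+3h$.

For $i\le d$, the first $t$ terms of $P_i$ are at most $s,\dots,z$ respectively. The term it receives in round $g$ of the deal is at most $z+\lfloor3dg/2\rfloor$. So $P_i$ is termwise at most $A(t,d)$.

For $i>d$, the first term of $P_i$ is at most $s-d$. The term it receives in round $g$ is at most $z-1+3(s-d)g$. So $P_i$ is termwise at most $B(t,d)$.

By (5) and shiftedness, the first $k_i$ terms of $P_i$ form a member of $\mathcal F_i$ for every $i$. These members are pairwise disjoint, which proves Theorem 2. ∎

## References

[CSW] C. Chi, S. Sun and Y. Wang, *A proof of the Erdős Matching Conjecture for large matchings via sharp tail probability for sums of i.i.d. nonnegative random variables*, arXiv:2610.16203.

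[F87] P. Frankl, *The shifting technique in extremal set theory*, in Surveys in Combinatorics 1987, London Math. Soc. Lecture Note Ser. 123, 81–110.

[F13] P. Frankl, *Improved bounds for Erdős' Matching Conjecture*, J. Combin. Theory Ser. A 120 (2013), 1068–1072.

[FK] P. Frankl and A. Kupavskii, *Simple juntas for shifted families*, Discrete Analysis 2020:14; arXiv:1901.03816.

[HLS] H. Huang, P.-S. Loh and B. Sudakov, *The size of a hypergraph and its matching number*, Combin. Probab. Comput. 21 (2012), 442–450.

[IK] R. Impagliazzo and V. Kabanets, *Constructive proofs of concentration bounds*, ECCC Report TR10-072 (2010).

[K] A. Kupavskii, *Rainbow version of the Erdős Matching Conjecture via concentration*, arXiv:2104.08083.

[KL] N. Keller and N. Lifshitz, *The junta method for hypergraphs and the Erdős–Chvátal simplex conjecture*, arXiv:1707.02643.

[KLLM] P. Keevash, N. Lifshitz, E. Long and D. Minzer, *Global hypercontractivity and its applications*, arXiv:2103.04604.

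[LWY] H. Lu, Y. Wang and X. Yu, *A better bound on the size of rainbow matchings*, arXiv:2004.12561.

[SSS] J. P. Schmidt, A. Siegel and A. Srinivasan, *Chernoff–Hoeffding bounds for applications with limited independence*, SIAM J. Discrete Math. 8 (1995), 223–250.
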